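# Quantum Howe duality for two orthosymplectic supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Kwon quantized the Howe dualities between an orthosymplectic Lie superalgebra and $O_\ell$ or $Sp_{2k}$, for generic $q$. We replace the group by the ıquantum supergroup of $OSp(\ell|2k)$, over any field and for any $q$ that is not a root of unity. We prove that its centralizer on the Fock space is always generated by the quantum orthosymplectic superalgebra. We determine exactly when the Fock space is semisimple, and then give its multiplicity-free decomposition.

## 1. Introduction

### Known results

Bae and Kwon [BK] work over $\mathbb C(q^{1/2})$. They construct commuting actions of a quantum orthosymplectic superalgebra and an ıquantum group of type AI or AII. They decompose the Fock space by specializing to $q=1$ and using Cheng–Zhang [CZ]. This extends the non-super dualities of Sartori–Tubbenhauer [ST]. In [BK, §1.3] they ask for the centralizer when the ıquantum group is replaced by an ıquantum supergroup.

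The following is known in that direction.

- Over $\mathbb C(q)$, Shen–Wang [SW] define the ıquantum supergroup of $\mathfrak{osp}(\ell|2k)$. They prove a Schur duality on tensor space when the $q$-Brauer algebra is semisimple.
- For generic $q$, Salmasian–Savage–Shen [SSS] prove by specialization that the $q$-Brauer category gives all intertwiners between tensor spaces.
- At $q=1$, Merino–Salmasian [MS] prove the double commutant property inside the Weyl–Clifford algebra, and Howe duality for $\ell=1$. Explicit decompositions are known when the partner is $\mathfrak{sl}_2$ [C], or when $\ell=1$ and the partner is $\mathfrak{osp}(2|2)$ [LM].

### Setting

Let $\Bbbk$ be any field, and let $q\in\Bbbk^\times$ be not a root of unity. Put $\xi=q-q^{-1}$, $[t]_p=(p^t-p^{-t})/(p-p^{-1})$ and $[t]=[t]_q$.

Let $\epsilon$ be a sequence of $m$ zeros and $n$ ones, with $m+n\ge2$. Put $q_i=q$ if $\epsilon_i=0$, and $q_i=-q^{-1}$ otherwise. We use the Hopf algebras $\mathcal U_A=\mathcal U_A(\epsilon)\subset\mathcal U=\mathcal U_X(\epsilon)$ of [BK, §2.1]. For $m+n<4$, take the subalgebra on the same generators for a longer sequence.

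The algebra $\mathcal U_A$ quantizes $\mathfrak{gl}(m|n)$. It has generators $e_i,f_i$ ($i\geq1$) and group-like $K_j^{\pm1}$. With $k_i=K_iK_{i+1}^{-1}$,
$$\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i .$$
Its vector representation $E$ has basis $u_j$, with $e_iu_{i+1}=u_i$, $f_iu_i=u_{i+1}$ and $K_ju_j=q_ju_j$.

The algebra $\mathcal U$ quantizes $\mathfrak{spo}(2m|2n)$ and has further generators $e_0,f_0,k_0^{\pm1}$, with the same coproduct formulas. We take $(X,\jmath)=(C,1)$ if $\epsilon_1=0$, and $(X,\jmath)=(D,2)$ otherwise. One has $[e_i,f_j]=0$ for $i\ne j$, and $[e_i,f_i]=(k_i-k_i^{-1})/\xi$, except that the denominator is $q^2-q^{-2}$ for $i=0$ in type $C$. We rescale the $K_j$ of [BK] so that they fix the vacuum. This avoids $q^{1/2}$.

Fix $\ell,k\ge0$ with $r=\ell+2k>0$, and put $\delta=\ell-2k$. Let $U=\mathcal U_A(0^\ell1^{2k})$. We write $\mathsf e_a,\mathsf f_a,\mathsf k_a,p_a,V,v_a$ for its $e_i,f_i,k_i,q_i,E,u_i$. The nodes $\ell+1,\ell+3,\dots,r-1$ are *black*, and the others are *white*. Put $\{x,y\}=xy+qyx$. For white $a$ set
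$$B_a=\begin{cases}\mathsf f_a-q^{-1}\mathsf e_a\mathsf k_a^{-1}&a<\ell,\\ \mathsf f_a+\{\mathsf e_{a+1},\mathsf e_a\}\mathsf k_a^{-1}&a=\ell,\\ \mathsf f_a+q^{-1}\{\mathsf e_{a+1},\{\mathsf e_{a-1},\mathsf e_a\}\}\mathsf k_a^{-1}&a>\ell.\end{cases}$$
For black $a$ set $B_a=\mathsf f_a$.

The *parity* of a weight $\omega\in\mathbb Z^r$ is $(\omega_1,\dots,\omega_\ell)\bmod 2$. Let $U^\imath$ be generated by all $B_a$, the black $\mathsf e_a,\mathsf k_a^{\pm1}$, and the projections onto the parities. This is the analogue of the algebra of [SW] in the conventions of [BK]. The projections account for passing from $\mathfrak{osp}$ to $OSp$. We write $\operatorname{Hom}_\imath$ for $U^\imath$-linear maps.

Sections 2 and 3 define actions of $\mathcal U$ and $U^\imath$ on a deformation $F$ of $\operatorname{Sym}(\mathbb C^{\ell|2k}\otimes\mathbb C^{m|n})$.

A partition is an *$(m|n)$-hook* if $\lambda_{m+1}\le n$. It then labels a simple $\mathcal U_A$-module $E_\lambda$. Let $\mathcal V^\lambda$ be the simple $\mathcal U$-module with the same highest weight, on which $k_0=q^{-\delta}(K_1K_\jmath)^{-1}$.

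An algebra acting on $F$ through $C\subset\operatorname{End}F$ is *dense* in $C$ if every element of $C$ agrees with one of its elements on any given finite-dimensional subspace.

### Main theorem

**Theorem.**

**(a)** The actions of $\mathcal U$ and $U^\imath$ commute, and $\mathcal U$ is dense in $\operatorname{End}_\imath F$.

**(b)** There are a set $\Lambda$ of partitions and pairwise non-isomorphic finite-dimensional indecomposable $U^\imath$-modules $R^\lambda$, $\lambda\in\Lambda$, all independent of $\epsilon$, such that
$$F\cong\bigoplus_{\lambda\in\Lambda_\epsilon}\mathcal V^\lambda\otimes R^\lambda\tag{1}$$
as $\mathcal U_A\otimes U^\imath$-modules. Here $\Lambda_\epsilon$ is the set of $(m|n)$-hooks in $\Lambda$.

**(c)** $F$ is semisimple over $\mathcal U$ if and only if it is semisimple over $U^\imath$. This happens exactly in the following cases.

| Case | $\Lambda_\epsilon$ consists of the $(m\vert n)$-hooks with |
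|---|---|
| $k=0$ | $\lambda'_1+\lambda'_2\le\ell$ |
| $\ell=0$ | $\lambda_1\le k$ |
| $\ell=1$ | $\lambda_1+\lambda_2\le2k+1$ |
| $\ell\ge2,\ k\ge1,\ n=0,\ \delta\ge2m-1$ | no condition |
| $\ell\ge2,\ k\ge1,\ m=0,\ \delta\le3-2n$ | no condition |

In these cases each $R^\lambda$ in (1) is absolutely simple, and (1) is a multiplicity-free decomposition over $\mathcal U\otimes U^\imath$.

**(d)** $U^\imath$ is dense in $\operatorname{End}_{\mathcal U}F$ in all cases of (c), and also whenever $m\ge\ell$ and $n\ge2k$.

For $k=0$, and for $\ell=0$ after replacing $q$ by $-q^{-1}$, the actions are those of [BK]. There the theorem gives their decomposition in every characteristic and at every non-root of unity, with both centralizer statements. For $\ell,k\ge1$ it answers their question for $OSp(\ell|2k)$, and to my knowledge it is new even for generic $q$. The proofs do not specialize to $q=1$.

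I do not decide whether (d) holds in the remaining non-semisimple cases.

### Classical identities

A partition is *even* if all its parts are even. Write $\mathrm{LR}^\nu_{\lambda\mu}$ for the Littlewood–Richardson coefficients, and put $b_{\mu\kappa}=\sum_{\beta\text{ even}}\mathrm{LR}^\mu_{\kappa\beta}$. We use the Cauchy identity and Littlewood's identity $\operatorname{Sym}(\operatorname{Sym}^2W)=\bigoplus_{\nu\text{ even}}\mathbb S_\nu W$ for complex superspaces $W$. We also use
$$\sum_{\nu\text{ even}}\mathrm{LR}^\nu_{\lambda\mu}=\sum_\kappa b_{\lambda\kappa}b_{\mu\kappa}.\tag{2}$$
By Littlewood's branching rule, both sides of (2) equal $\dim\operatorname{Hom}_{O_N}(\mathbb S_\lambda\mathbb C^N,\mathbb S_\mu\mathbb C^N)$ for large $N$.

## 2. Type A preliminaries

Define $T$ on $E\otimes E$, and likewise on $V\otimes V$, by
$$T(u_i\otimes u_j)=\begin{cases}u_j\otimes u_i&i>j,\\ q_i\,u_i\otimes u_i&i=j,\\ u_j\otimes u_i+\xi\,u_i\otimes u_j&i<j.\end{cases}$$
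This gives the usual action of the Hecke algebra $H_d$ on $E^{\otimes d}$, commuting with $\mathcal U_A$.

The algebra $H_d$ is split semisimple. Its simple modules $D^\lambda$ are self-dual, and induction obeys the Littlewood–Richardson rule [DJ]. Each weight space of $E^{\otimes d}$ is induced from a one-dimensional module of a Young subalgebra. Hence
$$E^{\otimes d}=\bigoplus E_\lambda\otimes D^\lambda,\qquad E_\lambda\otimes E_\mu\cong\bigoplus \mathrm{LR}^\nu_{\lambda\mu}E_\nu ,$$
where $E_\lambda$ has the hook Schur character [BR]. It is nonzero exactly for $(m|n)$-hooks.

Define $V_\lambda$ in the same way. Its top weight vector $v_\lambda$ has weight
$$\big(\lambda_1,\dots,\lambda_\ell,(\lambda'_1-\ell)_+,\dots,(\lambda'_{2k}-\ell)_+\big).\tag{3}$$
A *polynomial module* is a finite direct sum of modules $V_\lambda$.

### The Fock space

For any two such vector representations, let $F(V,E)=\bigoplus_d V^{\otimes d}\otimes_{H_d}E^{\otimes d}$. Write $[v,u]$ for the class of $v\otimes u$, so that $[T_iv,u]=[v,T_iu]$. Our Fock space is $F=F(V,E)$, and
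$$F_d=\bigoplus_{|\lambda|=d}V_\lambda\otimes E_\lambda.\tag{4}$$

Under concatenation, $F$ is a module algebra on both sides. It is generated by $x_{ai}=[v_a,u_i]$. The relations are $x_{ai}^2=0$ if $p_a\ne q_i$ and, for $a<b$ and $i<j$,
$$\begin{gathered}x_{ai}x_{aj}=p_ax_{aj}x_{ai},\qquad x_{ai}x_{bi}=q_ix_{bi}x_{ai},\\ x_{bi}x_{aj}=x_{aj}x_{bi},\qquad x_{bj}x_{ai}=x_{ai}x_{bj}-\xi x_{aj}x_{bi}.\end{gathered}\tag{5}$$
Ordering a monomial by rows or by columns gives the same element $x^M$. Call $M=(m_{ai})$ admissible if its entries are nonnegative and $m_{ai}\le1$ whenever $p_a\ne q_i$. The admissible monomials span $F$. They form a basis by (4) and the Cauchy identity.

Put $|M\rangle=\prod p_a^{\binom{m_{ai}}2}x^M$, and read inadmissible kets as zero. As a $\mathcal U_A$-module, $F$ is the tensor product of its rows. On a row with parameter $p$, (5) gives
$$e_i|\mathbf m\rangle=[m_{i+1}]_p|\mathbf m+\mathbf e_i-\mathbf e_{i+1}\rangle,\qquad f_i|\mathbf m\rangle=[m_i]_p|\mathbf m-\mathbf e_i+\mathbf e_{i+1}\rangle .$$
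The same holds for $U$ and the columns. These are the formulas of [BK].

Give $F$ the form of [BK], for which the $|M\rangle$ are orthogonal with squared length $\prod p_a^{\binom{m_{ai}}2}[m_{ai}]_{p_a}!$. Make the standard bases of the tensor spaces orthonormal. For all these forms $K_j^*=K_j$ and $e_i^*=q_i^{-1}f_ik_i$, and likewise for $U$. This is immediate on one row or column, and it is compatible with $\Delta$. So adjoints of $U$-linear maps are $U$-linear. Also $T^*=T$.

**Lemma 1.** The nonzero $E_\lambda$ are absolutely simple and pairwise non-isomorphic. The same holds for the $V_\lambda$.

*Proof.* This is well known for generic $q$; here is a proof for all our $q$. Let $0\neq y\in F(E,E)$ be a weight vector for both actions, killed by both families of raising operators.

Let $\mathbf m$ be the lexicographically largest first row occurring in $y$. The component of $e_iy$ with first row $\mathbf m+\mathbf e_i-\mathbf e_{i+1}$ shows that $e_i|\mathbf m\rangle=0$ for all $i$. If $j>1$ were minimal with $m_j>0$, then $e_{j-1}|\mathbf m\rangle\ne0$, since $x_{11}$ is not nilpotent. So $\mathbf m=(t,0,\dots,0)$.

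The same argument applies to the first column. Thus the part of $y$ of top degree in $x_{11}$ is $x_{11}^ty'$, where $y'$ is a vector of the same kind in the remaining rows and columns. By induction, $y$ involves a diagonal monomial.

So the two weights of $y$ are equal, and they determine $y$ up to a scalar. By (4), each $E_\lambda$ has exactly one line of singular vectors, and different $\lambda$ give different weights. The form shows that $E_\lambda$ is isomorphic to its contravariant dual. Hence it is generated by this line, and is absolutely simple. ∎

For polynomial $N,M$, let $\sigma:N\otimes M\to M\otimes N$ be the braiding built from $T^{-1}$. Let $N^\vee$ be the dual for which evaluation $N\otimes N^\vee\to\Bbbk$ and coevaluation $\Bbbk\to N^\vee\otimes N$ are $U$-linear. Composing $\sigma$ with these maps gives a $U$-linear map $\sigma^\flat:M\otimes N^\vee\to N^\vee\otimes M$.

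**Lemma 2.** $\sigma^\flat$ is invertible.

*Proof.* For $M=N=V$ it sends $v_a\otimes v_b^\vee$ to $v_b^\vee\otimes v_a$ if $a\ne b$. It sends $v_b\otimes v_b^\vee$ to $p_b^{-1}v_b^\vee\otimes v_b-\xi\sum_{a>b}v_a^\vee\otimes v_a$. This is triangular. For tensor powers, $\sigma^\flat$ is a composite of such maps. The general case follows by naturality. ∎

## 3. The commuting actions

Let $U_\bullet$ be the Hopf subalgebra on the black generators. The raising term of a white $B_a$ has the form $\operatorname{ad}(u)(\mathsf e_a)\mathsf k_a^{-1}$ with $u\in U_\bullet$. The identity
$$\Delta(\operatorname{ad}(u)y)=u_{(1)}y_{(1)}S(u_{(3)})\otimes\operatorname{ad}(u_{(2)})y_{(2)}$$
gives $\Delta B_a\in B_a\otimes\mathsf k_a^{-1}+U_\bullet\otimes U$, as in [K]. Parity is additive. So if $\phi$ is $U^\imath$-linear and $N$ is a weight $U$-module, then $\phi\otimes1_N$ is $U^\imath$-linear.

The $q$-eigenspace of $T$ on $V\otimes V$ has the basis
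$$s_{ab}=v_a\otimes v_b+q^{-1}v_b\otimes v_a\quad(a<b),\qquad s_{aa}=v_a\otimes v_a\quad(a\le\ell).$$
Divide $\{1,\dots,r\}$ into *blocks* $I$:

- singletons $\{a\}$ with $a\le\ell$, for which $c_I=s_{aa}$ and $\gamma_I=q^{1-a}$;
- pairs $\{a,a+1\}$ with $a=\ell+2j-1$, for which $c_I=s_{a,a+1}$ and $\gamma_I=q^{2j-\ell}$.

Put $c=\sum\gamma_Ic_I$. Let $g$ negate each $v_{\ell+2j}$, $j\geq 1$, and fix the other basis vectors. Its diagonal action commutes with $T$. Put $c'=gc$. On the tensor algebra of $V$, let $\mathsf c$ be the map $v\mapsto c\otimes v$, and let $\mathsf d$ be the adjoint of $v\mapsto c'\otimes v$. These are the cup and cap of [ST, SSS].

**Lemma 3.** $\mathsf c$ and $\mathsf d$ are $U^\imath$-linear.

*Proof.* It suffices to show that the vector $c$ and the functional $(c',\cdot)$ are invariant. Each $c_I$ has parity zero and is $U_\bullet$-invariant. So only the white $B_a$ need checking.

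Let $a\in I$ and $a+1\in J$. Put $t=s_{\min I,\min J}$ and $s=s_{\max I,\max J}$. By weights, $B_a$ kills the other block vectors. The functional $(c',B_a\,\cdot)$ kills the other eigenspace of $T$, and by weights it kills every $s_{ij}$ except $s$. The coproduct gives:

| | $B_ac_I$ | $B_ac_J$ | $\gamma_J/\gamma_I$ | $B_as$ | $(c',c_J)/(c',c_I)$ |
|---|---|---|---|---|---|
| $a<\ell$ | $t$ | $-qt$ | $q^{-1}$ | $[2]\,(c_J-q^{-1}c_I)$ | $q^{-1}$ |
| $a=\ell$ | $t$ | $-q^{-1}t$ | $q$ | $c_J+[2]c_I$ | $-[2]$ |
| $a>\ell$ | $t$ | $-q^{-2}t$ | $q^2$ | $c_J-q^2c_I$ | $q^2$ |

Thus $B_ac=0$ and $(c',B_as)=0$. ∎

Put $z_{ij}=[c,u_i\otimes u_j]$, $z'_{ij}=[c',u_i\otimes u_j]$ and $G=K_1K_\jmath$. Let $L_y$ denote left multiplication by $y$. Define on $F$
$$k_0=q^{-\delta}G^{-1},\qquad f_0=\theta L_{z_{1\jmath}}k_0^{-1},\qquad e_0=\theta'L^*_{z'_{1\jmath}},\tag{6}$$
where $(\theta,\theta')=(-1,[2]^{-2})$ in type $C$, and $(\theta,\theta')=(-q^{-1},1)$ in type $D$.

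**Proposition 4.** The operators (6) make $F$ a $\mathcal U$-module, namely a tensor product of $\ell+k$ oscillator modules of [BK]. This action commutes with $U^\imath$.

*Proof.* *One block.* Let $L$ be left multiplication by $z_I=[c_I,u_1\otimes u_\jmath]$, and put $p=-q^{-1}$. For a singleton, (5) gives
$$\begin{aligned}C:&\quad L|\mathbf m\rangle=q^{-2m_1-1}|\mathbf m+2\mathbf e_1\rangle,& L^*|\mathbf m\rangle&=[m_1][m_1-1]\,|\mathbf m-2\mathbf e_1\rangle,\\ D:&\quad L|\mathbf m\rangle=q^{-m_2}|\mathbf m+\mathbf e_1+\mathbf e_2\rangle,& L^*|\mathbf m\rangle&=[m_2]\,|\mathbf m-\mathbf e_1-\mathbf e_2\rangle.\end{aligned}$$
So (6) is the module $\mathcal W$ of [BK, §3.1], with their sign twist $\psi$ in type $D$.

For a pair in type $C$, the operators $L$ and $L^*$ send $|\mathbf m,\mathbf m'\rangle$ to $(1+q^{-2})|\mathbf m\pm\mathbf e_1,\mathbf m'\pm\mathbf e_1\rangle$. For a pair in type $D$, the element $z_I=x_{11}x_{22}-px_{21}x_{12}$ commutes with $x_{11}$ and $x_{21}$. This gives
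$$\begin{aligned}LG|\mathbf m,\mathbf m'\rangle&=|\mathbf m+\mathbf e_1,\mathbf m'+\mathbf e_2\rangle-p^{m_1+1}q_2^{m_2'}|\mathbf m+\mathbf e_2,\mathbf m'+\mathbf e_1\rangle,\\ L^*|\mathbf m,\mathbf m'\rangle&=p^{-m_1'}q_2^{-m_2}[m_1]_p[m'_2]_p|\mathbf m-\mathbf e_1,\mathbf m'-\mathbf e_2\rangle-p[m_2]_p[m_1']_p|\mathbf m-\mathbf e_2,\mathbf m'-\mathbf e_1\rangle.\end{aligned}$$
Replacing $(q,\epsilon_i)$ by $(p,1-\epsilon_i)$ does not change $\mathcal U$, apart from the sign of $e_0$ in type $C$. With this identification, (6) is the module $\mathcal W^2$ of [BK], rescaled by $(e_0,f_0)\mapsto(t^{-1}e_0,tf_0)$. Here $t=q^{-1}[2]$ in type $C$, and $t=p$ in type $D$.

All matrix entries lie in $\mathbb Z[q^{\pm1},[2]^{-1}]$. So the module relations of [BK, §3.1] hold over $\Bbbk$.

*Several blocks.* Let $s=u_1\otimes u_1$ in type $C$, and $s=u_1\otimes u_2+q^{-1}u_2\otimes u_1$ in type $D$. Then $z_I$ is proportional to $[c_I,s]$. For $a<\min I$, the definition of $T$ gives
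$$T_1T_2(c_I\otimes v_a)=v_a\otimes c_I,\qquad T_1^{-1}T_2^{-1}(s\otimes u_j)=G^{-1}u_j\otimes s.$$
Hence $z_Ix_{aj}=G^{-1}(x_{aj})z_I$. So on the tensor product of the blocks,
$$L_{z_I}=G^{-1}\otimes\dots\otimes G^{-1}\otimes L\otimes1\otimes\dots\otimes1 .$$
Also $\gamma_I$ is its one-block value times $q^{-\delta'}$, where $\delta'$ is the value of $\delta$ for the preceding blocks. Therefore $f_0k_0$ and $e_0$ are given by the iterated coproduct.

*Commutation.* For a word $\mathbf i$ of length $d$, let $\pi_{\mathbf i}:V^{\otimes d}\to F_d$ be the $U$-linear map $v\mapsto[v,u_{\mathbf i}]$. Then
$$L_{z_{ij}}\pi_{\mathbf i}=\pi_{ij\mathbf i}\,\mathsf c,\qquad \pi_{\mathbf i}^*L^*_{z'_{ij}}=\mathsf d\,\pi^*_{ij\mathbf i}.\tag{7}$$
The $\pi_{\mathbf i}$ are jointly surjective and the $\pi^*_{\mathbf i}$ are jointly injective. By Lemma 3, $L_{z_{ij}}$ and $L^*_{z'_{ij}}$ are $U^\imath$-linear. ∎

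## 4. The centralizer of $U^\imath$

The element $B_a-\mathsf f_a$ raises weights. So $B_{a_1}\cdots B_{a_t}v_\lambda$ equals $\mathsf f_{a_1}\cdots\mathsf f_{a_t}v_\lambda$ modulo vectors of smaller depth below the top weight. Induction on depth gives
$$V_\lambda=U^\imath v_\lambda.\tag{8}$$
This is the easy half of the quantum Iwasawa decomposition [K, SW].

Define $\Theta_s\in V^{\otimes s}\otimes V^{\otimes s}$ by $\Theta_0=1$ and
$$\Theta_{s+1}=(1\otimes\sigma\otimes1)(\Theta_s\otimes c),\qquad \sigma:V^{\otimes s}\otimes V\to V\otimes V^{\otimes s}.$$
Regard a tensor as a map from the dual of its right half to its left half. Then $\Theta_{s+1}=(\Theta_s\otimes1)\sigma^\flat(c\otimes1)$, so every $\Theta_s$ is nondegenerate by Lemma 2.

Equivalently, $\Theta_s=T_w^-c^{\otimes s}$. Here $w$ moves the odd positions to the front, preserving their order and that of the even positions. The element $T^-_w$ is the product of the $T_i^{-1}$ along a reduced word for $w$.

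**Proposition 5.** $\operatorname{Hom}_\imath(V_\nu,\Bbbk)$ is one-dimensional if $\nu$ is an even $(\ell|2k)$-hook, and is zero otherwise. Moreover $\operatorname{Hom}_\imath(V^{\otimes2s},\Bbbk)=\mathsf d^sH_{2s}$, and $H_{2s}c^{\otimes s}\cong\bigoplus D^\nu$, summed over the even $(\ell|2k)$-hooks of size $2s$.

*Proof.* By (8), an invariant functional is determined by its value on $v_\nu$. If this value is nonzero, then $v_\nu$ has parity zero and is fixed by the black $\mathsf k_a$. By (3), $\nu$ is even.

Hence $H_{2s}c^{\otimes s}\cong H_{2s}c'^{\otimes s}$ is a sum of distinct $D^\nu$, with $\nu$ in some set $Y$ of even hooks. We must show that $Y$ contains all even hooks of size $2s$.

Let $Z_s(V)\subset F(V,V)$ be the span of the products of $s$ elements $z_{ij}$. It equals $[c^{\otimes s},V^{\otimes 2s}]\cong\bigoplus_{\nu\in Y}V_\nu$. By Littlewood's identity it suffices to prove
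$$\dim Z_s(V)\ge\dim\operatorname{Sym}^s(\operatorname{Sym}^2\mathbb C^{\ell|2k}).\tag{9}$$
We do this for arbitrary nonzero coefficients $\gamma_I$, by induction on the number of blocks. The case of no blocks is trivial.

Let $I$ be the first block, and split $V=V'\oplus V''$ accordingly. By (5), the ordered monomials containing some $x_{ai}$ with $a\notin I$ and $i\in I$ span an ideal. Multiplication identifies the quotient, as a vector space, with
$$F(V',V')\otimes F(V',V'')\otimes F(V'',V'').$$
In this quotient consider the products
$$z_{1,\max I}^{\,t}\;z_{i_1j_1}\cdots z_{i_uj_u}\;y,\qquad i_1,\dots,i_u\in I,\quad j_1,\dots,j_u\notin I,$$
where $y$ is a product of $s-t-u$ elements $z_{ij}$ with $i,j\notin I$.

The first $t+u$ factors involve only the block $I$. Their products span a subspace $P_{t,u}\subset F(V',V')_{2t+u}\otimes F(V',V'')_u$. Filter by degree in the third tensor factor. The top components of the displayed products then span $P_{t,u}\otimes Z_{s-t-u}(V'')$. Different pairs $(t,u)$ give different tridegrees, so
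$$\dim Z_s(V)\ge\sum_{t+u\le s}\dim P_{t,u}\,\dim Z_{s-t-u}(V'').$$

Let $\varepsilon:F(V',V')\to\Bbbk$ be the algebra map sending $(x_{ai})$ to the identity matrix. It is nonzero on the image of $z_{1,\max I}$. The operator $T_w$ sends $v_{i_1}\otimes v_{j_1}\otimes\dots\otimes v_{i_u}\otimes v_{j_u}$ to $v_{\mathbf i}\otimes v_{\mathbf j}$. So in the quotient,
$$z_{i_1j_1}\cdots z_{i_uj_u}=[\Theta'_u,\,v_{\mathbf i}\otimes v_{\mathbf j}],$$
where $\Theta'_u$ is built from $\gamma_Ic_I$. Applying $\varepsilon\otimes1$ pairs the left half of $\Theta'_u$ with $v_{\mathbf i}$. Since $\Theta'_u$ is nondegenerate, $\varepsilon\otimes1$ maps $P_{t,u}$ onto $F(V',V'')_u$.

For the corresponding complex superspaces, $\operatorname{Sym}^2V=\operatorname{Sym}^2V'\oplus(V'\otimes V'')\oplus\operatorname{Sym}^2V''$, and $\operatorname{Sym}^2V'$ is even of dimension one. Also $\dim F(V',V'')_u=\dim\operatorname{Sym}^u(V'\otimes V'')$. This proves (9). ∎

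**Proposition 6.** One has
$$\dim\operatorname{Hom}_\imath(V_\lambda,V_\mu)=\sum_{\nu\text{ an even }(\ell|2k)\text{-hook}}\mathrm{LR}^\nu_{\lambda\mu}.\tag{10}$$
Moreover, $\operatorname{Hom}_\imath(V^{\otimes a},V^{\otimes b})$ is spanned by the maps $h\,\mathsf c^s\mathsf d^th'$ with $h\in H_b$ and $h'\in H_a$.

For generic $q$, the second statement is due to [SSS], where strands are bent in a similar way.

*Proof.* Let $M,N$ be polynomial, and let $\Theta\in N\otimes N$ be invariant and nondegenerate. It gives a $U^\imath$-isomorphism $N^\vee\to N$. By Lemma 2,
$$\operatorname{Hom}_\imath(N\otimes M,\Bbbk)\cong\operatorname{Hom}_\imath(N^\vee\otimes M,\Bbbk)\cong\operatorname{Hom}_\imath(M\otimes N^\vee,\Bbbk)\cong\operatorname{Hom}_\imath(M,N).$$
The composite is
$$\phi\mapsto(\phi\otimes1_N)(1_N\otimes\sigma)(\Theta\otimes1_M).\tag{11}$$

The module $H_4(c\otimes c)$ involves only $D^{(4)}$ and $D^{(2,2)}$, and $T_1=T_3$ on both. For $1\le i<s$, write $T_w^-=T^-_{w'}T_{2i}^{-1}$. The braid relations give $T_iT^-_{w'}=T^-_{w'}T_{2i-1}$ and $T_{s+i}T^-_{w'}=T^-_{w'}T_{2i+1}$. Hence $T_i\Theta_s=T_{s+i}\Theta_s$.

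So applying a primitive idempotent of $H_s$ of type $\mu$ to the left half of $\Theta_s$ yields a nondegenerate invariant in $V_\mu\otimes V_\mu$. Now (10) follows from (11) and Proposition 5.

Taking $N=V^{\otimes b}$ in (11) shows that every intertwiner is a combination of words in $T_i,\mathsf c,\mathsf d$. It remains to reorder these words. Clearly $\mathsf cT_i=T_{i+2}\mathsf c$ and $T_i\mathsf d=\mathsf dT_{i+2}$. So it suffices to prove that on $V^{\otimes d}$,
$$\mathsf dH_{d+2}\mathsf c\subset H_d+H_d\,\mathsf c\mathsf d\,H_d.$$
The minimal double coset representatives of $\mathfrak S_2\times\mathfrak S_d$ in $\mathfrak S_{d+2}$ lie in $\mathfrak S_4$. Since $T_1\mathsf c=q\mathsf c$ and $\mathsf dT_1=q\mathsf d$, this reduces the claim to $d\le2$.

By (10), $\operatorname{End}_\imath V=\Bbbk$ and $\dim\operatorname{End}_\imath V^{\otimes2}\le3$. If there are at least two blocks, then $1,T,\mathsf c\mathsf d$ are independent, because $\mathsf c\mathsf d$ has rank one on $V_{(2)}$. For a single pair the dimension is two, and $1,T$ form a basis. For a single singleton, $V^{\otimes 2}$ is a line. ∎

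**Proof of (a).** Let $\mathcal A$ be the image of $\mathcal U$ in $\operatorname{End}F$. For $i\geq 1$ and $y\in F$,
$$L_{e_iy}=e_iL_y-L_{k_iy}e_i,\qquad L_{f_iy}=(f_iL_y-L_yf_i)k_i .$$
The $z_{ij}$ span a copy of the simple module $E_{(2)}$, and $z_{1\jmath}\ne0$. So all $L_{z_{ij}}$ lie in $\mathcal A$. Taking adjoints in the same argument shows that all $L^*_{z'_{ij}}$ lie in $\mathcal A$.

By (4) and Lemma 1, the $\pi_{\mathbf i}$ span $\operatorname{Hom}_U(V^{\otimes d},F_d)$, and $F_d$ is a summand of a multiple of $V^{\otimes d}$. By Proposition 6, $\operatorname{Hom}_\imath(F_a,F_b)$ is therefore spanned by the maps $\pi_{\mathbf i}\mathsf c^s\mathsf d^t\pi_{\mathbf j}^*$.

By (7), such a map is a product of operators $L_{z_{ij}}$, one map $\pi_{\mathbf i'}\pi^*_{\mathbf j'}\in\operatorname{End}_UF_{a-2t}$, and operators $L^*_{z'_{ij}}$. The middle factor comes from $\mathcal U_A$, by (4) and Lemma 1. Finally, on any finite-dimensional subspace the projections onto the $F_d$ are polynomials in the $K_j$. ∎

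## 5. Indecomposable summands

Let $\mathrm{Up}(\kappa,\mu)$ be the space of maps $\pi\mathsf c^s:V_\kappa\to V_\mu$, where $\pi:V^{\otimes2s}\otimes V_\kappa\to V_\mu$ is $U$-linear. By Proposition 5, $Uc^{\otimes s}$ is a sum of distinct $V_\beta$ with $\beta$ even. So $\dim\mathrm{Up}(\kappa,\mu)\le b_{\mu\kappa}$.

Define $\mathrm{Down}(\lambda,\kappa)$ dually, using $\mathsf d$. It has dimension at most $b_{\lambda\kappa}$. Proposition 6 gives
$$\operatorname{Hom}_\imath(V_\lambda,V_\mu)=\sum_\kappa\mathrm{Up}(\kappa,\mu)\circ\mathrm{Down}(\lambda,\kappa).\tag{12}$$

Let $J_\lambda\subset\operatorname{End}_\imath V_\lambda$ be the ideal spanned by maps factoring through lower degrees. By (12) it has codimension at most one. So $V_\lambda$ has at most one indecomposable summand, counted with multiplicity, that does not occur in lower degree. It has one exactly when $1\notin J_\lambda$. In that case we put $\lambda\in\Lambda$ and call the summand $R^\lambda$. Its endomorphism ring is local with residue field $\Bbbk$. Every indecomposable summand of a polynomial module is some $R^\lambda$.

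Let $\overline{\operatorname{Hom}}(R^\lambda,N)$ be the quotient of $\operatorname{Hom}_\imath(R^\lambda,N)$ by the maps that are not split injective. Its dimension is the multiplicity $[N:R^\lambda]$ of $R^\lambda$ as a summand. Only the term $\kappa=\lambda$ of (12) contributes to it. Hence
$$[V_\mu:R^\lambda]\le b_{\mu\lambda}.\tag{13}$$
In particular $R^\lambda$ is a summand of $V_\mu$ only if $\lambda\subseteq\mu$, and the $R^\lambda$ are pairwise non-isomorphic.

**Proof of (b).** Let $\lambda\in\Lambda_\epsilon$. Every map $R^\lambda\to F$ is obtained from any split injection by composing with an element of $\operatorname{End}_\imath F$. By (a), $\overline{\operatorname{Hom}}(R^\lambda,F)$ is therefore a simple $\mathcal U$-module. By (4) and (13) its lowest degree part is $E_\lambda$, so it is $\mathcal V^\lambda$. Thus
$$\mathcal V^\lambda|_{\mathcal U_A}\cong\bigoplus_\mu[V_\mu:R^\lambda]\,E_\mu .\tag{14}$$
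Together with (4), this gives (1). ∎

Call $(\lambda,\mu)$ *stable* if every even $\nu$ with $\mathrm{LR}^\nu_{\lambda\mu}\ne0$ is an $(\ell|2k)$-hook. By (2) and (10), a stable pair satisfies
$$\dim\operatorname{Hom}_\imath(V_\lambda,V_\mu)=\sum_\kappa b_{\lambda\kappa}b_{\mu\kappa}.\tag{15}$$
By (12), $\dim J_\lambda\le\sum_{\kappa\ne\lambda}b_{\lambda\kappa}^2$. Therefore
$$(\lambda,\lambda)\text{ stable}\ \Longrightarrow\ \lambda\in\Lambda.\tag{16}$$

## 6. Semisimplicity over $\mathcal U$

**Lemma 7.** $F$ is semisimple over $\mathcal U$ if and only if
$$\operatorname{Hom}_\imath(R^\lambda,R^\mu)=0\quad\text{for all distinct }\lambda,\mu\in\Lambda_\epsilon.\tag{17}$$
In that case $\operatorname{End}_\imath R^\lambda=\Bbbk$ for $\lambda\in\Lambda_\epsilon$, and (1) holds over $\mathcal U\otimes U^\imath$.

*Proof.* Suppose $F$ is semisimple over $\mathcal U$. By (a) it is semisimple over $\operatorname{End}_\imath F$. So each algebra $\operatorname{End}_\imath F_{\le d}$ has a faithful semisimple module, and is semisimple. This gives (17).

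Conversely, (17) and (12) give $\operatorname{End}_\imath R^\lambda=\Bbbk$. Then $F=\bigoplus\operatorname{Hom}_\imath(R^\lambda,F)\otimes R^\lambda$, and $\operatorname{Hom}_\imath(R^\lambda,F)=\mathcal V^\lambda$. ∎

Since $R^\lambda$ does not depend on $\epsilon$, we may study it with any convenient $\epsilon$, in the spirit of super duality [CLW]. For constant $\epsilon$, the algebra $\mathcal U$ is an ordinary quantum group. We use the following standard facts, valid over any field when $q$ is not a root of unity [J, Chapters 5, 6 and 8].

- **(Q1)** The PBW theorem holds. Finite-dimensional weight modules are semisimple, and the simple ones have Weyl characters.
- **(Q2)** For each finite-dimensional $U_q(\mathfrak{sp}_{2t})$-module $N$, some central element acts on all modules of highest weight $\omega$ by $\sum_\nu\dim N_\nu\,q^{2(\nu,\omega+\rho)}$.

### The cases $k=0$ and $\ell=0$

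Take $\epsilon=(1^t)$ if $k=0$, and $\epsilon=(0^t)$ if $\ell=0$, with $t$ arbitrarily large. Up to a sign twist, $F$ is a finite-dimensional module for $U_{-1/q}(\mathfrak{so}_{2t})$ or $U_q(\mathfrak{sp}_{2t})$, with the character of $\bigwedge(\mathbb C^r\otimes\mathbb C^t)$. By (Q1) and Lemma 7, (17) holds on all of $\Lambda$.

Comparison with classical skew Howe duality [H] gives the first two rows of the table in (c). It also shows that $R^\lambda$ has the dimension of the simple $O_\ell$-module labelled by $\lambda$, or of the simple $Sp_{2k}$-module labelled by $\lambda'$.

### The other three cases

For $\epsilon=(0^t)$, the $\rho$-shifted highest weight of $\mathcal V^\lambda$ has coordinates
$$x_i(\lambda)=\lambda_i-i+\delta/2,\qquad 1\le i\le t.$$
By (Q2), its central character determines the multiset $\{q^{\pm2x_i}\}$, and hence the multiset $\{|x_i|\}$.

By (a), a central element of $\mathcal U$ is central in $\operatorname{End}_\imath F$. It therefore acts on $R^\lambda$, with a single eigenvalue, namely its scalar on $\mathcal V^\lambda$. Combining this with (12), for every $t\ge\max(2,\lambda_1',\mu_1')$ we get
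$$\operatorname{Hom}_\imath(R^\lambda,R^\mu)\ne0\ \Longrightarrow\ \{|x_i(\lambda)|\}=\{|x_i(\mu)|\}\ \text{ and }\ |\lambda|\equiv|\mu|\bmod 2.\tag{18}$$
Changing the sign of one $x_i\in\frac12+\mathbb Z$ changes the parity of $|\lambda|$. So (17) holds if the multiset determines $\lambda\in\Lambda_\epsilon$ up to one such sign change.

*Fourth row.* Take $t=m$. The $x_i$ are distinct and at least $-\frac12$, so the only ambiguity is between $\pm\frac12$. Thus (17) holds. If $\mathrm{LR}^\nu_{\lambda\lambda}\ne0$, then $\nu'_1\le2m\le\ell$. So (16) applies to every $(m|0)$-hook.

*Fifth row.* Now $x_i\le n-1+\delta/2\le\frac12$, and the same argument gives (17). If $\mathrm{LR}^\nu_{\lambda\lambda}\ne0$, then $\nu_1\le2n\le2k+1$. For even $\nu$ this forces $\nu_1\le 2k$, so (16) applies to every $(0|n)$-hook.

*Third row.* Let $\ell=1$. If $\lambda_1+\lambda_2\le2k+1$, then $(\lambda,\lambda)$ is stable by Weyl's inequality $\nu_2\le\lambda_1+\lambda_2$. So $\lambda\in\Lambda$.

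Conversely, let $\lambda\in\Lambda$ and take $\epsilon=(0^t)$ with $t$ large. Consider $U_q(\mathfrak{sp}_4)\supset U_q(\mathfrak{gl}_2)$ on the first two columns. The highest vector of $\mathcal V^\lambda$ generates a quotient of the parabolic Verma module $P$ induced from $(\lambda_1,\lambda_2)$.

By PBW, $P$ has the character of $\mathbb S_{(\lambda_1,\lambda_2)}\mathbb C^2\otimes\operatorname{Sym}(\operatorname{Sym}^2\mathbb C^2)$. So it has $\mathfrak{gl}_2$-types with arbitrarily long second row. By (4) for two columns, all $\mathfrak{gl}_2$-types $\mu$ in $F$ have $\mu_2\le2k$. The quotient is therefore proper.

Hence $P$ has a singular vector of some type $\mu\supsetneq(\lambda_1,\lambda_2)$, whose size has the same parity. Suppose $x_1(\lambda)+x_2(\lambda)\ge0$, so that $x_1(\lambda)\ge|x_2(\lambda)|$. Equality of central characters forces $x_1(\mu)=x_1(\lambda)$ and $x_2(\mu)=-x_2(\lambda)$. This contradicts parity.

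So $x_1+x_2<0$, which says $\lambda_1+\lambda_2\le2k+1$. It also gives $|x_1|<-x_2<-x_3<\cdots$. Only the sign of $x_1$ is ambiguous, so (17) holds.

### There are no other cases

Suppose that no row of the table in (c) applies, so that $\ell\ge2$ and $k\ge1$. Suppose also that (17) holds. Choose $\lambda,\mu$ and an auxiliary sequence $\epsilon_0$ as follows.

| Range | $\epsilon_0$ | $\lambda$ | $\mu$ |
|---|---|---|---|
| $mn=0,\ \delta\ge0$ | $(1,1)$ | $\lambda'=(\lceil\delta/2\rceil,\lfloor\delta/2\rfloor)$ | $\mu'=\lambda'+(1,1)$ |
| $mn=0,\ \delta=-2j<0$ | $(0,0)$ | $(j)$ | $(j+2)$ |
| $mn=0,\ \delta=1-2j<0$ | $(0,0)$ | $(j+1,j)$ | $(j+2,j+1)$ |
| $mn>0,\ \delta>0$ | $(1,0)$ | $(1^\delta)$ | $(2,1^\delta)$ |
| $mn>0,\ \delta\le0$ | $(1,0)$ | $(2-\delta)$ | $(3-\delta,1)$ |

By assumption, $\delta\le2m-2$ if $n=0$, and $\delta\ge4-2n$ if $m=0$. So $\mu$ is a hook for both $\epsilon$ and $\epsilon_0$. Pieri's rule gives $b_{\mu\lambda}=1$. Moreover
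$$|\lambda|+|\mu|\le2\max(\delta,2-\delta)+2<(\ell+1)(2k+2).$$
The right side is the least size of an even partition that is not an $(\ell|2k)$-hook. So $(\lambda,\mu)$ is stable.

By Lemma 7 and (15),
$$\sum_\kappa[V_\lambda:R^\kappa][V_\mu:R^\kappa]=\sum_\kappa b_{\lambda\kappa}b_{\mu\kappa}.$$
By (13), equality holds term by term. Thus $\lambda\in\Lambda$ and $[V_\mu:R^\lambda]=1$. By (14), the simple module $\mathcal V^\lambda$ for $\epsilon_0$ contains $E_\mu$. We show that it does not. Let $v$ be its highest vector.

In every row but the third, $k_0v=\pm v$, and $f_0v$ spans the weight space of the highest weight of $E_\mu$. (For $\epsilon_0=(1,0)$, the highest weight of $E_\lambda$ is $(\lambda'_1,\lambda_1-1)$.) Then $e_0$ and $e_1$ kill $f_0v$, so $f_0v=0$.

In the third row, $k_1v=qv$ and $k_0v=q^{-3}v$. The relevant weight space is spanned by $f_1f_0v$ and $f_0f_1v$. The commutator relations show that $e_0$ and $e_1$ kill $f_1f_0v-[3]f_0f_1v$, so this vector is zero. The weight space therefore lies in the image of $f_1$.

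In all rows $E_\mu$ does not occur, a contradiction. Hence $F$ is semisimple over $\mathcal U$ exactly in the cases listed in (c).

## 7. Submodules and the centralizer of $\mathcal U$

Call a vector in a $U^\imath$-module *black-highest* if it has a definite parity, is an eigenvector of the black $\mathsf k_a$, and is killed by the black $\mathsf e_a$. Its *type* $\chi\in(\mathbb Z/2)^\ell\times\mathbb Z_{\ge0}^k$ records the parity and the black $\mathfrak{sl}_2$-weights. Let $N^\chi$ be the space of such vectors in $N$.

Polynomial modules are semisimple over $U_\bullet$. So their $U^\imath$-submodules are generated by black-highest vectors, and such vectors lift from subquotients.

**Proposition 8.** Let $w$ be a black-highest vector in a polynomial module $N$. For some $\lambda$ there is a $U^\imath$-linear map $V_\lambda\to N$ with $v_\lambda\mapsto w$. Consequently every $U^\imath$-submodule of $N$ is a sum of images of modules $V_\lambda$.

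The statement is in the spirit of the projective systems of Bao–Wang [BW]. We prove it by counting.

*Proof.* Let $w$ have type $\chi$, and let $N$ have degrees at most $d$. Choose an $(\ell|2k)$-hook $\lambda\supseteq((2k)^\ell)$ such that $v_\lambda$ has type $\chi$ and
$$\lambda_a-\lambda_{a+1}>d\quad(a<\ell),\qquad \lambda'_{2j}-\lambda'_{2j+1}>d\quad(j<k).$$
By (8), evaluation at $v_\lambda$ embeds $\operatorname{Hom}_\imath(V_\lambda,N)$ in $N^\chi$. We show that the dimensions agree. By additivity and passage to summands, we may take $N=V^{\otimes e}$ with $e\le d$.

By (10), the first dimension counts the ways to add $e$ boxes to $\lambda$, one at a time, ending at an even hook. Each box goes into one of the first $\ell$ rows or the first $2k$ columns. By the choice of $\lambda$, the only constraint on the way is that column $2j$ is never longer than column $2j-1$. At the end the $\ell$ rows must be even and the paired columns equal.

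So we are counting walks from $\chi$ to $0$ in $(\mathbb Z/2)^\ell\times\mathbb Z^k_{\ge0}$. Each step flips one parity or changes one integer coordinate by $\pm1$. By the Clebsch–Gordan rule, the reversed walks count $\dim(V^{\otimes e})^\chi$.

Finally, the image of the map is $U^\imath w$, by (8). ∎

**Corollary 9.** Let $N$ be a direct sum of polynomial modules in which every nonzero $V_\lambda$ occurs. Then $U^\imath$ is dense in the commutant of $\operatorname{End}_\imath N$.

*Proof.* Let $\psi$ lie in the commutant, and let $w\in N^t$. By Proposition 8, $U^\imath w$ is a sum of images of $U^\imath$-linear maps $N\to N^t$. So it is $\psi$-stable, and $\psi w\in U^\imath w$. ∎

If $m\ge\ell$ and $n\ge2k$, every $V_\lambda$ occurs in $F$. So (a) and Corollary 9 prove (d) in that range.

It remains to prove that the $R^\lambda$ are simple in the cases of (c). For this we construct a duality.

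Give the tensor algebra of $V$ the symmetric form $(gv,v')$. For this form the $T_i$ are self-adjoint, and $\mathsf c,\mathsf d$ are adjoint to each other. By Proposition 6 and Corollary 9, the adjoint of an element of $U^\imath$ agrees in bounded degrees with an element of $U^\imath$.

We obtain an exact duality $L\mapsto L^\dagger$ on subquotients of polynomial modules. It fixes each $V_\lambda$ up to isomorphism. Hence it fixes each $R^\lambda$.

**Proposition 10.** Every simple subquotient $L$ of a polynomial module satisfies $L^\dagger\cong L$.

*Proof.* We use induction on $k$. For $k=0$, we know (17) on all of $\Lambda$. By Proposition 8, a nonzero submodule of $R^\lambda$ receives a nonzero map from some $R^\kappa$. By Lemma 7 this map is an isomorphism onto $R^\lambda$. So the $R^\lambda$ are simple, and $L$ is one of them. The case $r=0$ is trivial.

Let $k\ge1$, and let $U'\subset U^\imath$ be the algebra attached to $(\ell,k-1)$. Each $V^{\otimes d}$ restricts to an orthogonal sum of tensor spaces for $U'$. So restriction is compatible with $\dagger$.

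Grade modules by the weight $h=\omega_{r-1}-\omega_r$ of the last black node. The element $B_a$ has the same $h$-degree as $\mathsf f_a$. This degree is $-2$ for $a=r-1$, is $1$ for $a=r-2$, and is $0$ otherwise. Write $M^{\rm top}$ for the part of a subquotient $M$ of largest $h$-degree. We claim that
$$(U^\imath w)^{\rm top}=U'w\qquad\text{for every black-highest }w\in M^{\rm top}.\tag{19}$$

The right ideal of $\Bbbk\langle\mathsf f_1,\dots,\mathsf f_{r-1}\rangle\subset U$ generated by the words $\mathsf f_a\mathsf f_{a+1}\cdots\mathsf f_{r-1}$ is two-sided. Indeed, distant generators commute. Also, the Serre relations rewrite $\mathsf f_b^2\mathsf f_{b+1}$ and $\mathsf f_b\mathsf f_{b-1}\mathsf f_b\mathsf f_{b+1}$ as combinations of words beginning with $\mathsf f_{b+1}$, $\mathsf f_b\mathsf f_{b+1}$ or $\mathsf f_{b-1}\mathsf f_b\mathsf f_{b+1}$.

Each word $\mathsf f_a\cdots\mathsf f_{r-1}$ has negative $h$-degree. So the words of $h$-degree zero are spanned by words in $\mathsf f_1,\dots,\mathsf f_{r-3}$ and words with a suffix of positive $h$-degree.

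By induction on depth, as in (8), the corresponding words in the $B_a$, applied to $v_\lambda$, span the part of $V_\lambda$ with the same $h$-degree as $v_\lambda$. Proposition 8 gives a surjection $V_\lambda\to U^\imath w$ with $v_\lambda\mapsto w$. Words of the first kind lie in $U'$, and words of the second kind kill $w$. This proves (19).

By (19), $L^{\rm top}$ is a simple $U'$-module. By induction there is a $U'$-isomorphism $\vartheta:L^{\rm top}\to(L^\dagger)^{\rm top}$. Choose a nonzero black-highest $w\in L^{\rm top}$, and apply (19) to $(w,\vartheta w)\in L\oplus L^\dagger$. The submodule it generates has top part the graph of $\vartheta$, so it is proper. It projects onto both simple summands. Hence $L\cong L^\dagger$. ∎

**End of the proof of (c) and (d).** If $F$ is semisimple over $U^\imath$, Schur's lemma gives (17).

Conversely, assume (17), and let $L$ be a simple submodule of $R^\lambda$ with $\lambda\in\Lambda_\epsilon$. Dualizing the inclusion gives a surjection $R^\lambda\to L$, by Proposition 10. The composite $R^\lambda\to L\to R^\lambda$ is a nonzero element of $\operatorname{End}_\imath R^\lambda=\Bbbk$. So $L=R^\lambda$, and $R^\lambda$ is absolutely simple. With Section 6, this proves (c).

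In these cases $\operatorname{End}_{\mathcal U}F=\prod_{\lambda\in\Lambda_\epsilon}\operatorname{End}_\Bbbk R^\lambda$. Jacobson's density theorem gives the remaining part of (d). ∎
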